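# Sharp effective-resistance margins for consensus under non-reciprocal perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zelazo and Bürger showed that an undirected consensus network tolerates a symmetric perturbation of one edge up to the inverse effective resistance of that edge. We extend this theorem to all strongly connected directed networks, with any number of arcs perturbed independently. If $P$ and $N$ are the resistance-weighted totals of the positive and negative perturbations, then $e^PN<1-e^{-2}$ implies consensus. This bound is optimal for every $P$. For undirected nominal networks we also allow nonlinear, time-varying and delayed one-way perturbations, with margin $0.956$. The classical margin $1$ can fail for a single constant one-way perturbation.

## 1. The problem and previous results

For a real array $g=(g_{ij})$ with zero diagonal, put $(L_gx)_i=\sum_jg_{ij}(x_i-x_j)$. Call $g$ *balanced* if $L_g^T\mathbf 1=0$. We study

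$$\dot x=-L_{w+\delta}\,x, \tag{1}$$

where $w\ge0$ is a strongly connected nominal network and $\delta$ is a real perturbation. The system *reaches consensus* if every solution converges to a multiple of $\mathbf 1$.

**Symmetric weights.** Let $w$ and $\delta$ be symmetric. Zelazo and Bürger [1] proved that the exact margin for one uncertain edge is $|\delta_{uv}|R_{uv}<1$, where $R_{uv}$ is the effective resistance. They also gave sufficient conditions for several edges and for nonlinear couplings. Chen et al. [2] and Song, Hill and Liu [3] obtained exact resistance criteria for any set of negative edges. All these results require the two ends of each edge to use the same weight.

**Non-symmetric weights.** The best results I know are the following.

- Mukherjee and Zelazo [4] and Ahmadizadeh et al. [5] give frequency-domain bounds for one perturbed arc or pair of vertices. These must be evaluated for each network. Graph-theoretic formulas are given in [4] for acyclic digraphs and directed cycles.
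- Fontan et al. [6] give conditions in terms of eventual positivity of the perturbed matrix.
- Kastendiek, Niehues and Hellmann [7] give explicit conditions on the asymmetry of the weights. These deteriorate with the algebraic connectivity.

Chen et al. [2, §VII] ask for conditions on the negative weights of a directed graph that guarantee consensus, and suggest that a directed effective resistance may help. We give such a condition. It has no dependence on network size or algebraic connectivity, and its constant is optimal.

## 2. Results

Let $\mu>0$ satisfy $L_w^T\mu=0$. Then $q_{ij}=\mu_iw_{ij}$ is balanced. Let $R_{uv}$ be the effective resistance in the undirected network with conductances

$$c_{ij}=\min(q_{ij},q_{ji})+\tfrac14|q_{ij}-q_{ji}|. \tag{2}$$

For undirected $w$ we take $\mu=\mathbf 1$, so $R$ is the classical effective resistance.

Choose any decomposition

$$\mu_i\delta_{ij}=b_{ij}-a_{ij}-\sigma_{ij},\qquad a,b\ge0,\quad \sigma=\sigma^T.$$

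The choice $\sigma=0$ is always available. Define

$$P=\sum_{(u,v)}b_{uv}R_{uv},\qquad N=\sum_{(u,v)}a_{uv}R_{uv},\qquad S=\sum_{\{u,v\}}\max(\sigma_{uv},0)R_{uv}.$$

Here $(u,v)$ ranges over ordered pairs and $\{u,v\}$ over unordered pairs. The pairs need not be arcs of $w$. The three numbers do not depend on the scaling of $\mu$.

**Theorem 1.** Suppose that $S<1$, that $\theta:=\dfrac{e^PN+2(e^P-1)S}{1-S}<1$, and that

$$\ln\frac1{1-\theta}+\frac{2-\theta}{1-\theta}\,S<2. \tag{3}$$

Then (1) reaches consensus. In particular, when $\sigma=0$, consensus holds if

$$\boxed{\,e^PN<1-e^{-2}=0.8646\ldots\,} \tag{4}$$

When $a=b=0$, the hypothesis is just $S<1$. For one edge of an undirected network this is the margin of [1], with no loss in the constant.

**Theorem 2 (optimality).** Let $P_0\ge0$ and $e^{P_0}N_0>1-e^{-2}$. There are a balanced, strongly connected $w$ and a perturbation with $\sigma=0$, $P=P_0$ and $N\le N_0$ for which (1) has an exponentially growing solution. Only one $a_{uv}$ is nonzero.

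In these examples all perturbed pairs lie on an undirected path, and $R_{uv}$ is the ordinary resistance along it. So the optimality does not depend on the coefficient $\frac14$ in (2).

Undirected nominal networks tolerate a much larger class of perturbations. Write $\|\cdot\|_T$ for the $L^2[0,T]$ norm, and put

$$C=\frac12\left(1+\sqrt{\frac{2\pi}{2\pi-1}}\right),\qquad \frac1C=0.9566\ldots$$

**Theorem 3.** Let $w$ be undirected. Let $x$ solve

$$\dot x=-L_wx+\sum_{(u,v)}f_{uv}(t)\,\mathbf e_u\qquad(t\ge0),$$

where $\|f_{uv}\|_T\le\gamma_{uv}\|x_u-x_v\|_T+O(1)$ uniformly in $T$, with $\gamma_{uv}\ge0$. If

$$\sum_{(u,v)}\gamma_{uv}R_{uv}<1/C,$$

then every difference $x_i-x_j$ is square integrable and tends to $0$.

This covers time-varying gains, sector nonlinearities and terms with constant delays, chosen independently on each arc.

**Theorem 4.** There are an undirected connected $w$ and a perturbation with a single nonzero entry $\delta_{uv}$ such that $|\delta_{uv}|R_{uv}<1$ and (1) has an exponentially growing solution.

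Thus the best constant in Theorem 3 lies in $[1/C,1)$. I do not determine it, and I do not claim that (3) is optimal when $S$ and $P+N$ are both positive.

The proofs use standard facts about electrical networks [8], the small-gain argument, and Hurwitz's theorem on zeros of locally uniform limits of analytic functions. Theorem 1 uses the familiar quadratic Lyapunov function weighted by a left null vector. The new step is to control that vector by a level-set inequality, in the spirit of Stampacchia's truncation method.

## 3. A level-set inequality

Let $q\ge0$ be balanced and strongly connected. Put $h_{ij}=\min(q_{ij},q_{ji})$ and $o_{ij}=q_{ij}-h_{ij}$. Realize (2) by two kinds of resistors $f$, with conductances $c_f$:

- a *two-way* resistor with $c_f=h_{ij}$, for each $\{i,j\}$ with $h_{ij}>0$;
- a *one-way* resistor with $c_f=o_{ij}/4$, for each $(i,j)$ with $o_{ij}>0$.

Orient the resistors arbitrarily, and let $\nabla_fx$ be the drop of $x$ along $f$. The unit current $I^{uv}$ from $u$ to $v$ satisfies

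$$x_u-x_v=\sum_fI^{uv}_f\,\nabla_fx\quad\text{for all }x,\qquad R_{uv}=\sum_f(I_f^{uv})^2/c_f. \tag{5}$$

Fix a real vector $p$. For a resistor $f$ with ends $i,j$, define $\rho_f(\tau)$ as follows.

- If $f$ is two-way, $\rho_f(\tau)$ is the measure of $\{t\in[0,1]:(1-t)p_i+tp_j>\tau\}$.
- If $f$ is one-way, $\rho_f(\tau)=\frac12$ when $\max(p_i,p_j)>\tau$, and $\rho_f(\tau)=0$ otherwise.

Put

$$E_{uv}(\tau)=\sum_f\rho_f(\tau)(I_f^{uv})^2/c_f .$$

Then $E_{uv}=E_{vu}$ and $0\le E_{uv}\le R_{uv}$.

**Lemma 5.** Suppose $L_q^Tp=\sum_{(u,v)}J_{uv}(\mathbf e_u-\mathbf e_v)$ with all $J_{uv}\ge0$. For $\min p\le\tau\le\max p$,

$$\max p-\tau\le\sum_{(u,v):\,p_u>\tau}J_{uv}E_{uv}(\tau).$$

*Proof.* We may assume $\tau<\max p$. Then $U=\{i:p_i>\tau\}$ is a nonempty proper set of vertices. Vectors on $U$ are extended by zero outside $U$. For $i\in U$ and $j\notin U$, let $\lambda_{ij}=(p_i-\tau)/(p_i-p_j)\in(0,1]$. Define

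$$M=(L_q^T)_{UU}+\operatorname{diag}\Big(\sum_{j\notin U}q_{ji}(\lambda_{ij}^{-1}-1)\Big)_{i\in U}.$$

By balance, $(L_q^Tp)_i=\sum_jq_{ji}(p_i-p_j)$. Hence

$$M\,(p-\tau\mathbf 1)|_U=(L_q^Tp)|_U. \tag{6}$$

Balance also gives, for every real $\psi$ on $U$,

$$\psi^TM\psi=\frac12\sum_{i,j}q_{ij}(\psi_i-\psi_j)^2+\sum_{i\in U,\,j\notin U}q_{ji}(\lambda_{ij}^{-1}-1)\psi_i^2\ \ge\sum_{f\text{ meets }U}\frac{c_f}{\rho_f(\tau)}(\nabla_f\psi)^2. \tag{7}$$

To check the inequality, compare coefficients. A one-way resistor receives $o_{ij}/2=c_f/\rho_f$. A two-way resistor inside $U$ receives $h_{ij}$ and has $\rho_f=1$. A two-way resistor leaving $U$ has $\rho_f=\lambda_{ij}$ and receives $h_{ij}+q_{ji}(\lambda_{ij}^{-1}-1)\ge h_{ij}/\lambda_{ij}$.

By (7) and connectivity, $M$ is invertible. Let $\psi=\psi^{uv}=M^{-1}(\mathbf e_u-\mathbf e_v)|_U$. We claim that

$$\psi_v\le0\le\psi_u,\qquad \psi_i\le\psi_u\ \text{ for all }i. \tag{8}$$

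By continuity it suffices to prove this with $M_\varepsilon=M+\varepsilon I$, $\varepsilon>0$, in place of $M$. This matrix has nonpositive off-diagonal entries, positive row sums and positive column sums. At a positive maximum $i$ of $\psi$ we have $(M_\varepsilon\psi)_i>0$, so $i=u$. Likewise a negative minimum can occur only at $v$.

Suppose $\psi_u<0$. Then $u\in U$ and $\psi\le0$, so $\mathbf 1^TM_\varepsilon\psi<0$. But the entries of $(\mathbf e_u-\mathbf e_v)|_U$ have nonnegative sum, a contradiction. Thus $\psi_u\ge0$, and symmetrically $\psi_v\le0$. This proves (8).

Now $\psi_u-\psi_v=\psi^TM\psi$. By (5), (7) and Cauchy–Schwarz,

$$(\psi_u-\psi_v)^2\le E_{uv}(\tau)\,\psi^TM\psi .$$

So $\psi_u-\psi_v\le E_{uv}(\tau)$. By (8), every entry of $\psi^{uv}$ is at most $E_{uv}(\tau)$, and is at most $0$ if $u\notin U$. By (6), $(p-\tau\mathbf 1)|_U=\sum J_{uv}\psi^{uv}$. Evaluate this at a maximum of $p$. ∎

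The next lemma controls the positive perturbations. See [9] for entrywise perturbation bounds of a related kind, stated through hitting probabilities.

**Lemma 6.** Let $b\ge0$, and let $r>0$ satisfy $L_{q+b}^Tr=0$. Then

$$\max r\le\exp\Big(\sum_{(u,v)}b_{uv}R_{uv}\Big)\min r.$$

*Proof.* Order the vertices so that $r_1\le r_2\le\cdots$, and put $\beta_u=\sum_vb_{uv}R_{uv}$. We have $L_q^T(-r)=\sum b_{uv}r_u(\mathbf e_u-\mathbf e_v)$. Lemma 5 with $p=-r$ and $\tau=-r_k$ gives $r_k\le r_1+\sum_{u<k}\beta_ur_u$. By induction, $r_k\le r_1\prod_{u<k}(1+\beta_u)$. ∎

## 4. Proof of Theorem 1

**Proposition 7.** Let $q\ge0$ be balanced and strongly connected, with resistances defined by (2). Let $S,\theta\in[0,1)$ satisfy (3). Let $a\ge0$ and $\sigma=\sigma^T\ge0$ satisfy

$$\sum_{\{u,v\}}\sigma_{uv}R_{uv}\le S,\qquad\sum_{(u,v)}a_{uv}R_{uv}\le\theta(1-S).$$

Put $g=q-a-\sigma$. Then there is $p>0$ with $L_g^Tp=0$ such that $\sum_{i,j}p_ig_{ij}(x_i-x_j)^2>0$ for every nonconstant real $x$.

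*Proof.* **Step 1: positivity.** Since $L_g$ is singular, there is a real $p\ne0$ with $L_g^Tp=0$. Normalize it so that $\max p=\|p\|_\infty=1$, and let $m=\min p$. Then

$$L_q^Tp=\sum_{\{u,v\}}\big[\sigma_{uv}(p_u-p_v)+a_{uv}p_u-a_{vu}p_v\big](\mathbf e_u-\mathbf e_v).$$

Orient each pair so that its coefficient is nonnegative. That coefficient is at most $(1-m)\sigma_{uv}+a_{uv}+a_{vu}$. Lemma 5 at $\tau=m$ gives $1-m\le(1-m)S+\theta(1-S)$. Hence

$$m\ge1-\theta>0.$$

Put $K_{uv}=\theta\sigma_{uv}+a_{uv}+a_{vu}$. By the hypotheses and Lemma 5,

$$\sum_{\{u,v\}}K_{uv}R_{uv}\le\theta,\qquad\sum_{\{u,v\}}K_{uv}E_{uv}(\tau)\ge1-\tau\quad(m\le\tau\le1). \tag{9}$$

**Step 2: the reweighted network.** Write

$$D(x)=\sum_{i,j}p_iq_{ij}(x_i-x_j)^2=\sum_f\tilde c_f(\nabla_fx)^2.$$

Here $\tilde c_f=(p_i+p_j)c_f$ for a two-way resistor, and $\tilde c_f=4p_ic_f$ for the one-way resistor of $(i,j)$. Let $T_{uv}=\sum_f(I^{uv}_f)^2/\tilde c_f$. By (5), Cauchy–Schwarz and $\tilde c_f\ge2mc_f$,

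$$(x_u-x_v)^2\le T_{uv}D(x),\qquad 2T_{uv}\le\frac{R_{uv}}{1-\theta}. \tag{10}$$

Every resistor satisfies

$$\frac{2c_f}{\tilde c_f}+\int_m^1\rho_f(\tau)\frac{d\tau}{\tau^2}\le\frac1m. \tag{11}$$

For a one-way resistor, each term on the left is at most $1/(2m)$. For a two-way resistor, Fubini's theorem and Jensen's inequality give

$$\int_m^1\rho_f(\tau)\frac{d\tau}{\tau^2}=\frac1m-\int_0^1\frac{dt}{(1-t)p_i+tp_j}\le\frac1m-\frac2{p_i+p_j}.$$

Multiply (11) by $K_{uv}(I_f^{uv})^2/c_f$, sum over $f$ and $\{u,v\}$, and use (9):

$$2\sum_{\{u,v\}}K_{uv}T_{uv}\le\frac\theta m-\int_m^1\frac{1-\tau}{\tau^2}\,d\tau=1-\frac{1-\theta}m-\ln m\le\ln\frac1{1-\theta}. \tag{12}$$

The last step is $1-y\le-\ln y$ with $y=(1-\theta)/m$.

**Step 3: conclusion.** Since $p\le1$, (10) and (12) give

$$\begin{aligned}\sum_{i,j}p_i(a_{ij}+\sigma_{ij})(x_i-x_j)^2&\le D(x)\sum_{\{u,v\}}\big(K_{uv}+(2-\theta)\sigma_{uv}\big)T_{uv}\\&\le\frac{D(x)}2\left(\ln\frac1{1-\theta}+\frac{2-\theta}{1-\theta}S\right).\end{aligned}$$

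For nonconstant $x$ we have $D(x)>0$, so by (3) this is less than $D(x)$. ∎

*Proof of Theorem 1.* The conductance (2) equals $\frac34\min(q_{ij},q_{ji})+\frac14\max(q_{ij},q_{ji})$. By Rayleigh monotonicity, increasing $q$ therefore cannot increase any resistance. Move the negative part of $\sigma$ into $q$, which stays balanced. Then $\sigma\ge0$, and $P,N,S$ remain upper bounds for the corresponding sums.

Let $r>0$ satisfy $L_{q+b}^Tr=0$ and $\min r=1$. By Lemma 6, $r\le e^P$. The array $q'_{ij}=r_i(q_{ij}+b_{ij})$ is balanced and $q'\ge q$, so its resistances satisfy $R'\le R$. Moreover,

$$r_i\mu_i(w_{ij}+\delta_{ij})=q'_{ij}-a'_{ij}-\sigma_{ij},\qquad a'_{ij}=r_ia_{ij}+(r_i-1)\sigma_{ij}\ge0,$$

and

$$\sum_{(u,v)}a'_{uv}R'_{uv}\le e^PN+2(e^P-1)S=\theta(1-S).$$

Apply Proposition 7 to $q',a',\sigma$, and put $\nu_i=p_ir_i\mu_i>0$. Then $\nu^TL_{w+\delta}=0$, so $\bar x=\nu^Tx/\nu^T\mathbf 1$ is conserved by (1).

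Use the identity $2x_i(x_i-x_j)=(x_i-x_j)^2+(x_i^2-x_j^2)$. The terms $x_i^2-x_j^2$ cancel in the weighted sum, again because $\nu^TL_{w+\delta}=0$. This gives

$$\frac d{dt}\sum_i\nu_i(x_i-\bar x)^2=-\sum_{i,j}\nu_i(w_{ij}+\delta_{ij})(x_i-x_j)^2.$$

By Proposition 7, the right side is negative definite modulo constants. Hence $x\to\bar x\mathbf 1$ exponentially. ∎

## 5. Proof of Theorem 2

We first show that a failure of the Lyapunov function can be turned into instability by attaching unperturbed directed cycles.

**Lemma 8.** Suppose the left kernel of $L_g$ is spanned by $p>0$, and that some real $\xi$ has $\sum_{i,j}p_ig_{ij}(\xi_i-\xi_j)^2<0$. Then one can attach at each vertex a positively weighted directed cycle, on otherwise new vertices, so that the resulting system has an exponentially growing solution.

*Proof.* Put $\Gamma_i=\sum_jg_{ij}(\xi_i-\xi_j)^2$ and $\kappa=-p^T\Gamma/(2p^T\mathbf 1)>0$. The range of $L_g$ is $p^\perp$, so some real $\eta$ solves $L_g\eta+\Gamma/2=-\kappa\mathbf 1$. For $z_i=\exp(\mathrm i\varepsilon\xi_i+\varepsilon^2\eta_i)$, Taylor expansion gives

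$$\operatorname{Re}\frac{(L_gz)_i}{z_i}=\varepsilon^2\big((L_g\eta)_i+\Gamma_i/2\big)+O(\varepsilon^4)=-\kappa\varepsilon^2+O(\varepsilon^4).$$

Fix a small $\varepsilon>0$. Then the numbers $y_i=-(L_gz)_i/z_i$ have positive real part, and $L_g+\operatorname{diag}(y_i)$ is singular.

For $0<t<2\pi$ we have $\arg(1-e^{-\mathrm it})=(\pi-t)/2$, which sweeps out $(-\pi/2,\pi/2)$. Choose $\zeta_0$ close to $\mathrm i$ with $\operatorname{Re}\zeta_0>0$. By the intermediate value theorem, there are $t_i,\omega_i>0$ with $\omega_i(1-e^{-t_i\zeta_0})=y_i$. Thus the entire function

$$H(\zeta)=\det\big(L_g+\operatorname{diag}(\omega_i(1-e^{-t_i\zeta}))\big)$$

vanishes at $\zeta_0$. It is not identically zero, because the diagonal dominates as $\zeta\to-\infty$.

At vertex $i$, attach a directed cycle with $\ell_i=\lceil T\omega_it_i\rceil$ new vertices and all weights $\omega_i$. Eliminating the new vertices shows that, for $\operatorname{Re}s>0$, a nonzero solution proportional to $e^{st}$ exists whenever

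$$\det\Big(L_g+\operatorname{diag}\big(s+\omega_i-\omega_i(1+s/\omega_i)^{-\ell_i}\big)\Big)=0.$$

With $s=\zeta/T$, this determinant tends to $H(\zeta)$ locally uniformly as $T\to\infty$. By Hurwitz's theorem, it has a zero with positive real part for large $T$. ∎

*Proof of Theorem 2.* Choose $d$ with

$$(1-e^{-2})e^{-P_0}<d<\min(N_0,e^{-P_0}).$$

For a large integer $k$, the number $B=(1+P_0/k)^{-k}$ satisfies $(1-e^{-2})B<d<B$.

Take the undirected path on $0,1,\dots,k+\ell$. Give its first $k$ edges weight $1/\varepsilon$ and its last $\ell$ edges weight $\ell$. Set

$$\delta_{i+1,i}=\frac{P_0}{k\varepsilon}\quad(0\le i<k),\qquad\delta_{0,k+\ell}=-d,$$

with all other entries zero. Then $P=P_0$ and $N=d(1+k\varepsilon)$.

Let $g=w+\delta$. The equation $L_g^Tp=0$ is equivalent to

$$p_ig_{i,i+1}-p_{i+1}g_{i+1,i}=dp_0\qquad(0\le i<k+\ell).$$

So the left kernel is one-dimensional. With $p_0=1$,

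$$p_{i+1}=\frac{p_i-d\varepsilon}{1+P_0/k}\quad(i<k),\qquad p_{k+j}=p_k-\frac{dj}\ell\quad(0\le j\le\ell).$$

As $\varepsilon\to0$, $p_k\to B$. Fix $\varepsilon$ so small that $N\le N_0$ and $(1-e^{-2})p_k<d<p_k$. Then $p>0$.

Put $r_i=(p_ig_{i,i+1}+p_{i+1}g_{i+1,i})^{-1}$ and $r=\sum_ir_i$. The last $\ell$ terms form a Riemann sum, which as $\ell\to\infty$ tends to

$$\int_0^1\frac{dt}{2(p_k-t\,d)}=\frac1{2d}\ln\frac{p_k}{p_k-d}>\frac1d .$$

So $r>1/d$ for large $\ell$. Taking $\xi_{i+1}-\xi_i=r_i$ gives

$$\sum_{i,j}p_ig_{ij}(\xi_i-\xi_j)^2=r-dr^2<0.$$

Apply Lemma 8, counting the new cycles as part of the nominal network. That network is balanced and strongly connected. Each cycle meets the path in one vertex, so resistances between path vertices are unchanged. Hence $P$ and $N$ are unchanged. ∎

## 6. Proof of Theorem 3

The main step is a resolvent bound that is uniform over all graphs and frequencies.

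**Lemma 9.** Let $w$ be undirected and connected, let $\omega\ne0$ be real, and let $\psi=(\mathrm i\omega+L_w)^{-1}(\mathbf e_u-\mathbf e_v)$. Then $\|\psi\|_\infty\le CR_{uv}$.

*Proof.* By conjugation and scaling of $w$, assume $\omega=1$. For $j\ne u,v$ we have $(\mathrm i+\sum_kw_{jk})\psi_j=\sum_kw_{jk}\psi_k$. Hence $|\psi|$ is largest at $u$ or $v$. Expanding in eigenvectors of $L_w$ and using $|\mathrm i+\lambda|\ge\lambda$ gives $|\psi_u-\psi_v|\le R_{uv}$. It therefore suffices to prove

$$|\psi_u+\psi_v|\le\sqrt{\tfrac{2\pi}{2\pi-1}}\;|\psi_u-\psi_v|. \tag{13}$$

**Reduction to two terminals.** Let $A$ be $L_w$ with rows and columns $u,v$ deleted. It is positive definite, and $e^{-tA}$ is entrywise nonnegative. Put $\alpha=(w_{ju})_{j\ne u,v}$ and $\beta=(w_{jv})_{j\ne u,v}$, so that $A\mathbf 1=\alpha+\beta$. (With only two vertices, all terms involving $A$ are absent.) Define

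$$F=\mathrm iA^{-1}(\mathrm i+A)^{-1}=\int_0^\infty(1-e^{-\mathrm it})e^{-tA}\,dt,$$

$$X=\mathrm i+\alpha^TF\alpha,\quad Y=\mathrm i+\beta^TF\beta,\quad W=\alpha^TF\beta,\quad Z=X+Y+2W.$$

Off $\{u,v\}$, the vector $\psi$ equals $(\mathrm i+A)^{-1}(\alpha\psi_u+\beta\psi_v)$. The identity $\mathrm i\mathbf 1^T\psi=0$ thus reads $(X+W)\psi_u+(Y+W)\psi_v=0$, that is,

$$Z(\psi_u+\psi_v)=(Y-X)(\psi_u-\psi_v). \tag{14}$$

The matrix $F$ is diagonal in a real orthonormal basis, with eigenvalues $(1+\mathrm i\lambda)/(\lambda(1+\lambda^2))$, where $\lambda>0$. Hence $X$ and $Y$ lie in the closed first quadrant, and $\operatorname{Im}Z\ge2$. In particular $|Y-X|\le|X+Y|$.

**Comparison of $X+Y$ with $Z$.** We have

$$X+Y=2\mathrm i+\int_0^\infty(1-e^{-\mathrm it})k_0(t)\,dt,\qquad Z=2\mathrm i+\int_0^\infty(1-e^{-\mathrm it})k(t)\,dt,$$

where

$$k_0=\alpha^Te^{-tA}\alpha+\beta^Te^{-tA}\beta,\qquad k=(\alpha+\beta)^Te^{-tA}(\alpha+\beta).$$

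Entrywise nonnegativity gives $0\le k_0\le k$. By the spectral theorem, $k$ is a nonnegative combination of functions $e^{-\lambda t}$ with $\lambda>0$.

Let $\varphi=\arg(X+Y)\in[0,\pi/2]$. Let $h(t)=\cos\varphi-\cos(t+\varphi)$, with positive and negative parts $h_\pm\ge0$. Then

$$|X+Y|=2\sin\varphi+\int hk_0\le2\sin\varphi+\int h_+k=\operatorname{Re}(e^{-\mathrm i\varphi}Z)+\int h_-k. \tag{15}$$

Within $[0,2\pi]$, the function $h_-$ is supported on $[2\pi-2\varphi,2\pi]\subseteq[\pi,2\pi]$ and is symmetric about the midpoint of that support. Its integral there is $2\pi\kappa$, where

$$\kappa=(\sin\varphi-\varphi\cos\varphi)/\pi\ge0.$$

By convexity of $e^{-\lambda t}$, we get $\int_0^{2\pi}h_-e^{-\lambda t}dt\le\pi\kappa(e^{-\pi\lambda}+e^{-2\pi\lambda})$. Sum over periods, and use $e^{\pi\lambda}-1\ge\pi\lambda+(\pi\lambda)^3/6\ge\pi\lambda(1+\lambda^2)$:

$$\int_0^\infty h_-e^{-\lambda t}dt\le\frac{\pi\kappa}{e^{\pi\lambda}-1}\le\frac\kappa{\lambda(1+\lambda^2)}=\kappa\int_0^\infty(1-\cos t)e^{-\lambda t}dt.$$

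Consequently $\int h_-k\le\kappa\operatorname{Re}Z$, and (15) gives $|X+Y|\le|e^{-\mathrm i\varphi}+\kappa|\,|Z|$.

Finally, $\cos\varphi\le1-\pi\kappa$. Indeed, the difference $1-\pi\kappa-\cos\varphi$ vanishes at $\varphi=0$ and $\varphi=\pi/2$, and its derivative is $(1-\varphi)\sin\varphi$. Therefore

$$|e^{-\mathrm i\varphi}+\kappa|^2\le1+2\kappa-(2\pi-1)\kappa^2\le\frac{2\pi}{2\pi-1}.$$

Together with (14), this proves (13). ∎

*Proof of Theorem 3.* The transfer function from an input at any vertex $j$ to $x_u-x_v$ is $(\mathbf e_u-\mathbf e_v)^T(s+L_w)^{-1}\mathbf e_j$. It is stable. By symmetry of $L_w$ and Lemma 9, its $H^\infty$ norm is at most $CR_{uv}$.

Put $\Phi_T=\sum_{(u,v)}\|f_{uv}\|_T$. The unforced differences decay exponentially, so causality and Plancherel's theorem give

$$\|x_u-x_v\|_T\le CR_{uv}\Phi_T+O(1).$$

Hence $\Phi_T\le\big(C\sum\gamma_{uv}R_{uv}\big)\Phi_T+O(1)$, and $\Phi_T$ is bounded. So all $f_{uv}$ and all differences $x_i-x_j$ lie in $L^2[0,\infty)$. By the differential equation, so does $\dot x$. A square integrable function with square integrable derivative tends to zero. ∎

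## 7. Proof of Theorem 4

We first allow vertex masses, $m_i\dot x_i=-(L_{w+\delta}x)_i$, and remove them at the end.

Let $m$ and $\varepsilon$ be reciprocals of positive integers. On the undirected cycle $0,1,2,3,4$, take

$$m_0=m,\qquad m_i=\varepsilon^{-i}\ \ (1\le i\le4),\qquad w_{i,i+1}=\varepsilon^{-i}\ \ (0\le i\le3),\qquad w_{04}=4m\varepsilon^{-4}.$$

Perturb only the arc $(0,4)$, by $\delta_{04}=-(w_{04}+1-\varepsilon)$. Then

$$R_{04}^{-1}=w_{04}+(1+\varepsilon+\varepsilon^2+\varepsilon^3)^{-1}>|\delta_{04}|.$$

The equations are

$$\begin{aligned}m\dot x_0&=(x_1-x_0)-(1-\varepsilon)(x_4-x_0),\\ \dot x_i&=(x_{i+1}-x_i)+\varepsilon(x_{i-1}-x_i)\qquad(i=1,2,3),\\ \dot x_4&=4m(x_0-x_4)+\varepsilon(x_3-x_4).\end{aligned}$$

At $\varepsilon=0$, their characteristic equation is $(s^2+4ms+4)(1+s)^3=4$. At $m=0$, this becomes

$$s\,(s^4+3s^3+7s^2+13s+12)=0.$$

The first column of the Routh array of the quartic is $1,\,3,\,\frac83,\,-\frac12,\,12$. So it has two roots with positive real part. By continuity, the system has an eigenvalue with positive real part if we fix $m$ small and then $\varepsilon$ small.

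Multiply all masses and weights, and $\delta$, by $1/m$. This makes the masses integers, and changes neither the dynamics nor $|\delta_{04}|R_{04}$. Now give every vertex unit mass, and attach $m_i-1$ leaves to vertex $i$ by undirected edges of weight $T$. This leaves $R_{04}$ unchanged. Eliminating the leaves gives the equation

$$\det\Big(L_{w+\delta}+\operatorname{diag}\big(s+(m_i-1)\tfrac{sT}{s+T}\big)\Big)=0.$$

As $T\to\infty$, the left side tends locally uniformly to $\det(L_{w+\delta}+s\operatorname{diag}(m_i))$. By Hurwitz's theorem, a root with positive real part persists for large $T$. ∎

## 8. Remarks on the form of the criterion

**A spectral condition cannot replace the sums.** Let $w$ be undirected and put $\gamma_{ij}=\max(|\delta_{ij}|,|\delta_{ji}|)$. For symmetric $\delta$, the condition $L_\gamma\preceq\eta L_w$ with $\eta<1$ ensures consensus. For non-symmetric $\delta$, no $\eta>0$ suffices.

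To see this, use the path of Section 5 without cycles. It satisfies $L_\gamma\preceq\big(P_0/k+d(1+k\varepsilon)\big)L_w$. Choose in turn $d$ small, $P_0$ with $e^{-P_0}<d/2$, $k$ large and $\varepsilon$ small. Then this coefficient is below $\eta$, and $p_k<d/2$. For large $\ell$ we get $\sum_ip_i<0$.

The principal cofactors of $L_g$ are proportional to $p$. The one at vertex $0$ is positive, since it does not involve the negative arc. Their sum, which is the product of the nontrivial eigenvalues, is therefore negative. So $L_g$ has a negative eigenvalue.

**The Kron-reduction resistance of [10] admits no such theorem.** On the unit directed cycle of length $2k$, that resistance equals $1$ for every pair. Add an arc of weight $-d$ between antipodal vertices, where $0<d<1$ is arbitrary. The characteristic equation is

$$s+1-(1+s)^{1-2k}-d\big(1-(1+s)^{-k}\big)=0.$$

With $s=\zeta/k$, the left side tends to $(1-e^{-\zeta})(1+e^{-\zeta}-d)$. This vanishes at $\zeta=-\ln(1-d)+\mathrm i\pi$. By Hurwitz's theorem, the system is unstable for large $k$.

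**The usual symmetrization.** If (2) is replaced by $(q_{ij}+q_{ji})/2$ and $\sigma=0$, then $e^PN<2/3$ suffices. Give the one-way resistors conductance $o_{ij}/2$, and replace $\frac12$ by $1$ in the definition of $\rho_f$. Lemmas 5 and 6, Step 1 of Proposition 7 and (10) hold unchanged. The sum in Step 3 is then at most $\frac{\theta}{2(1-\theta)}D(x)$, which is less than $D(x)$ for $\theta<2/3$. By Theorem 2, the constant for this resistance also cannot exceed $1-e^{-2}$.
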